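\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\EM}{E^{\mathrm{MAC}}}
\newcommand{\EL}{E^{\mathrm{LH}}}
\newcommand{\ES}{E^{\mathrm{str}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\allowdisplaybreaks

\begin{document}
\title{Joint Expurgation and the Exact Error Exponent\\ of the Multiple-Access Channel Near Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this work we give a new lower bound on the error exponent of the two-user discrete memoryless multiple-access channel (MAC), and a matching upper bound near capacity. Haim, Kochman and Erez obtained joint expurgation from linear codes after a lossy transformation of the MAC into an additive channel. We show that the transformation is unnecessary. The resulting exponent is at least as large as theirs, as that of Liu and Hughes, and as that of Nazari, Anastasopoulos and Pradhan, and it can exceed all three. We then prove that near the boundary of the capacity region it is the true exponent, and equals the Liu--Hughes exponent, provided that the transition matrix is positive and has linearly independent rows. This covers almost every MAC with at least as many outputs as input pairs. Finally we show that the rank hypothesis cannot be dropped: for a noisy binary adder channel, the Liu--Hughes exponent is not tight at any symmetric rate pair just below capacity.
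\end{abstract}

\section{Introduction}

For a single user, the random-coding exponent is optimal at all rates close to capacity, and expurgation improves on it at low rates. Both facts have been hard to extend to the MAC. Random-coding bounds were found by Slepian and Wolf~\cite{SW}, Gallager~\cite{G85}, and Pokorny and Wallmeier~\cite{PW}, and were sharpened by Liu and Hughes~\cite{LH}. Nazari, Anastasopoulos and Pradhan~\cite{NAP} added expurgation of one codebook. Haim, Kochman and Erez~\cite{HKE} observed that linear codes expurgate the two codebooks jointly when the channel is additive. Their main theorem treats a general MAC by degrading it to an additive one, which is useful only when little is lost in the process.

Our first result, Theorem~\ref{th:ach}, removes this loss. The property of linear codes that matters is that they have few distinct differences, and this can be exploited over any channel. It is also compatible with constant composition and with the deletion of codewords. A single construction therefore contains the bounds of \cite{LH}, \cite{NAP} and~\cite{HKE}. On the example of~\cite{HKE} it is strictly better than all three at low rates.

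Is any of these bounds the true exponent? Upper bounds were given by Haroutunian~\cite{Har} and by Nazari et al.~\cite{NPA}, but as far as we know they meet the lower bounds only in special cases. The natural conjecture is that the Liu--Hughes exponent is tight near capacity. Our main result, Theorem~\ref{th:conv}, proves this for positive channels with linearly independent rows. Theorem~\ref{th:adder} disproves it for general channels.

The closest work concerns second-order rates at a fixed error probability. Following Kosut~\cite{Kos} and Tan~\cite{Tan}, Yavas and Tan~\cite{YT} determined the second-order term of the weighted sum rate for a broad class of MACs. Two ideas used here appear in their paper: under a rank condition, memory within a codebook shows up at the output; without one, opposite two-letter correlations of the users can cancel. Their rank condition is weaker than ours. Their converse rests on a Gaussian approximation and does not reach exponentially small probabilities, for which we construct a coupling of the two codebooks. The answers also differ: the channel of Theorem~\ref{th:adder} is one for which single-letter codes are second-order optimal~\cite{YT}.

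Section~\ref{sec:bg} fixes notation and recalls the earlier bounds. Section~\ref{sec:code} presents the code construction, and Section~\ref{sec:conv} proves the converse. Section~\ref{sec:bin} treats two channels with binary inputs, and Section~\ref{sec:disc} lists what remains open.

\section{Background and Definitions}\label{sec:bg}

\subsection{MAC Channel}

Let $W(y|x)$, $x=(x_1,x_2)$, be a MAC with finite alphabets $\cX_1,\cX_2,\cY$. In a code of length $n$, user $i$ has $M_i\ge e^{nR_i}$ messages, where $R_i>0$. The two messages are independent and uniform, and an error occurs if either is decoded wrongly. With $\epsilon_n$ the least average error probability,
\[
\EM(R_1,R_2)=\limsup_{n\to\infty}-\tfrac1n\log\epsilon_n .
\]
The index $j=1,2,3$ refers to an error in the first message, the second, or both. We put $R_3=R_1+R_2$ and $M_3=M_1M_2$. The letter $C$ denotes positive constants that depend only on $W$.

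\subsection{Random-Coding Exponent}

An \emph{input distribution} is a law $P=P_UP_{X_1|U}P_{X_2|U}$ with $U$ finite. A law $V$ of $(U,X_1,X_2,Y)$ is \emph{admissible} if $V_{UX_i}=P_{UX_i}$ for $i=1,2$. With all information quantities computed under $V$, let
\begin{gather*}
D(V)=D(V\|PW)=I(X_1;X_2|U)+D(V_{Y|UX}\|W|V_{UX}),\\
I_1(V)=I(X_1;X_2Y|U),\qquad I_2(V)=I(X_2;X_1Y|U),\\
I_3(V)=I(X_1;X_2|U)+I(X_1X_2;Y|U).
\end{gather*}
The values $I_j(P)=I_j(PW)$ are the three rate constraints of the capacity region. Let $I_j^*=\max_PI_j(P)$. The exponent of Liu and Hughes is
\[
\EL(R_1,R_2)=\sup_P\min_jE_j(R_j,P),\qquad
E_j(R,P)=\min_V\big[D(V)+|I_j(V)-R|^+\big],
\]
where $V$ is admissible. It is continuous in the rates. On the admissible set each $I_j$ is a constant minus a conditional entropy, hence convex. By the minimax theorem,
\begin{equation}\label{eq:dual}
E_j(R,P)=\max_{0\le\rho\le1}\,[e_j(\rho,P)-\rho R],\qquad
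e_j(\rho,P)=\min_V\,[D(V)+\rho I_j(V)].
\end{equation}
The last minimization separates over the values of $U$, so $e_j$ is linear under time sharing.

\begin{lemma}\label{lem:tilt}
Let $W>0$, let $p=p_1p_2$ be a product input, and fix $j$. The minimizer $V_\rho$ in $e_j(\rho,p)$ is unique and is continuous in $\rho\in[0,1]$. Let $\gamma=1/(1+\rho)$, and let $Q$ denote $V_\rho(y|x_2)$, $V_\rho(y|x_1)$ or $V_\rho(y)$ for $j=1,2,3$ respectively. Then, for some functions $a,b$,
\begin{equation}\label{eq:kkt}
V_\rho=p\,W^\gamma Q^{1-\gamma}e^{a(x_1)+b(x_2)} .
\end{equation}
Moreover, $|V_\rho-pW|\le C\rho\,pW$ and $\rho^2I_j(V_\rho)/C\le D(V_\rho)\le C\rho^2$.
\end{lemma}
\begin{IEEEproof}
Strict convexity gives uniqueness, and hence continuity. The minimizer has the same support as $pW$, since otherwise the objective has slope $-\infty$ towards $pW$. As $I_j(V)=\min_QD(V\|pQ)$, the Lagrange conditions give \eqref{eq:kkt}.

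Let $w=\min W$. Since $\sum_yW^\gamma Q^{1-\gamma}\le1$, we have $V_\rho(y|x)\ge w^\gamma Q^{1-\gamma}$. Averaging gives $Q\ge w$, and then $V_\rho(y|x)\ge w$. Thus $(Q/W)^{1-\gamma}\in[w^\rho,w^{-\rho}]$. By the marginal constraints, $e^{a}\EE_pe^{b}$, $e^{b}\EE_pe^{a}$ and $\EE_pe^a\EE_pe^b$ lie in the same interval. Hence $V_\rho/(pW)\in[w^{4\rho},w^{-4\rho}]$, which also gives $D(V_\rho)\le C\rho^2$.

For two laws bounded below by $w$, the divergence is within constant factors of the squared oscillation of their log-ratio. As a function of $y$, $\log(V_\rho(y|x)/W)$ has $\rho$ times the oscillation of $\log(V_\rho(y|x)/Q)$. So $\rho^2D(V_\rho(\cdot|x)\|Q)\le CD(V_\rho(\cdot|x)\|W(\cdot|x))$. Average over $x$ and add the term $I(X_1;X_2)$.
\end{IEEEproof}

\subsection{Virtual Additive Channel}

The transformation of~\cite{HKE} is specified by a prime $m$, maps $f_i:\mathbb Z_m\to\cX_i$ and $g:\cY\to\mathbb Z_m$, and nonzero $k_1,k_2\in\mathbb Z_m$. For independent uniform $A_1,A_2$ and $X_i=f_i(A_i)$, the virtual noise is $N=g(Y)-k_1A_1-k_2A_2$. Let $B_N(z)=\sum_v\sqrt{P_N(v)P_N(v+z)}$. By \cite[Theorem~1]{HKE}, $\EM$ is at least the larger of
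\begin{equation}\label{eq:hke}
\min_{Q}\big[D(Q\|P_N)+|\log m-H(Q)-R_3|^+\big],\qquad
\sup_{\rho\ge1}\Big[-\rho\log\frac1m\sum_zB_N(z)^{1/\rho}-\rho R_3\Big].
\end{equation}

\emph{Remark:} We have written the expurgated exponent for the uniform input, which is what random linear codes attain. In~\cite{HKE} it carries a maximum over inputs, and that stronger reading fails. Take the additive MAC over $\mathbb Z_5$ with noise $-1,0,1$ of probabilities $0.2,0.6,0.2$. Then $d=-\log B_N$ satisfies $d(2)>4d(1)>0$. The single-user zero-rate exponent is $\max_pF(p)$, where $F(p)=\sum p(x)p(x')d(x-x')$.

Restrict a MAC code to $L$ messages per user without increasing its error probability. The noise is symmetric, so pairwise exponents are Bhattacharyya distances~\cite{SGB}. Averaging these over each kind of error, and letting $L\to\infty$, gives $\EM\le\frac13\max[F(p_1)+F(p_2)+F(p_1*p_2)]$. A maximizer of $F$ has at least three atoms, because $(\frac14,\frac12,\frac14)$ on $(0,2,4)$ beats all two-point laws. It cannot have five, for then $F$ would be concave and the uniform law optimal, whereas $\frac25(d(1)+d(2))<\frac12d(2)$. The convolution of two maximizers has five atoms, so this upper bound is strictly below $\max F$.

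\section{Coding for General Discrete MAC Channels}\label{sec:code}

Fix a finite field $\FF$ and maps $f_i:\FF\to\cX_i$, and write $W(y|a)=W(y|f_1(a_1),f_2(a_2))$. Fix an input distribution $P$ of $(U,A_1,A_2)$ for this channel. Fix also a decoding metric $\alpha$, which is either a continuous function of the law of $(U,A,Y)$ or the log-likelihood $\EE\log W(Y|A)$.

The transmitted pair is $A=(A_1,A_2)$. Its competitor $A'$ is $(A_{1'},A_2)$, $(A_1,A_{2'})$ or $(A_{1'},A_{2'})$ for $j=1,2,3$. Let $S_j\subseteq\{1,2,1',2'\}$ be the set of indices occurring in $A$ or $A'$, and let $R_{i'}=R_i$. For a law $V$ of $(U,(A_s)_{s\in S_j},Y)$ put
\[
J(S)=\sum_{s\in S}H(A_s|U)-H((A_s)_{s\in S}|U),\qquad
K_j=J(S_j)-J(\{1,2\})+I(A';Y|UA).
\]
Let $\mathcal V_j$ be the set of laws $V$ such that:
\begin{itemize}
\item[(a)] each $(U,A_i)$ and $(U,A_{i'})$ has law $P_{UA_i}$, and $\alpha(V_{UA'Y})\ge\alpha(V_{UAY})$;
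\item[(b)] $J(S)\le\sum_{s\in S}R_s-\max_{s\in S}R_s$ for every nonempty $S\subseteq S_j$;
\item[(c)] if $j=3$, then $H(A_1|U)+H(A_2|U)-H(A'-A|U)\le R_1+R_2$.
\end{itemize}

\begin{theorem}\label{th:ach}
For every MAC and every rate pair,
\begin{equation}\label{eq:str}
\EM(R_1,R_2)\ge\ES(R_1,R_2)\triangleq\sup_{\FF,f_1,f_2,P,\alpha}\ \min_j\ \min_{V\in\mathcal V_j}\big[D(V_{UAY})+|K_j-R_j|^+\big].
\end{equation}
\end{theorem}

Condition (b) comes from deleting codewords, as in~\cite{NAP}. Condition (c) carries the joint expurgation of~\cite{HKE} over to a general channel. The proof uses mapped coset codes~\cite[Sec.~6.2]{G68} and the standard estimates for types~\cite{CK}.

\subsection{Codebook Construction}

Fix $\delta>0$, approximate $P$ by types, and fix $u^n$ of type $P_U$. Let $\mathcal T_i\subseteq\FF^n$ be the class of conditional type $P_{A_i|U}$ given $u^n$. Let $\ell_i$ be the least integer with $\bar M_i=|\FF|^{\ell_i-n}|\mathcal T_i|\ge4e^{nR_i}$. Draw matrices $G_i\in\FF^{\ell_i\times n}$ and vectors $b_i\in\FF^n$ independently and uniformly. The messages of user $i$ are those $v\in\FF^{\ell_i}$ whose codeword $vG_i+b_i$ lies in $\mathcal T_i$.

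The words of one user are uniform and pairwise independent, and the users are independent. By Chebyshev's and Markov's inequalities, for large $n$ some realization has the following properties for all joint types.
\begin{enumerate}
\item User $i$ has at least $\bar M_i/2$ messages.
\item At most $\exp n[\sum_{s\in S}R_s-J(S)+\delta]$ tuples of messages indexed by $S$, distinct within each user, have a given joint type with $u^n$.
\item At most $\exp n[R_3-H(A_1|U)-H(A_2|U)+H(\Delta|U)+\delta]$ pairs of nonzero $v_1,v_2$ give $(u^n,v_1G_1,v_2G_2)$ the type $V_{U\Delta}$.
\end{enumerate}
For the third property, note that $(v_1G_1,v_2G_2)$ is uniform, so the expected count is at most $|\FF|^{\ell_1+\ell_2-2n}e^{nH(\Delta|U)}$. It follows that no occurring type violates (c) by more than $\delta$.

From every tuple whose type violates (b) by more than $2\delta$, delete a message of largest rate. By the second property, user $i$ loses at most $e^{n(R_i-\delta)+o(n)}$ messages. At least $e^{nR_i}$ remain.

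\subsection{Error Probability Analysis}

The decoder maximizes $\alpha$ of the joint type, and ties count as errors. Consider the event that the transmitted pair, some competitor of kind $j$, and the output have joint type $V$ with $u^n$. Ignoring the competitor and using the second property with $S=\{1,2\}$, we bound its probability by $e^{-n[D(V_{UAY})-\delta]}$. A union bound over the tuples indexed by $S_j$ gives instead
\[
e^{n[R_j-J(S_j)+\delta]}\,e^{-n[D(V_{Y|UA}\|W|V_{UA})+I(A';Y|UA)]}
=e^{-n[D(V_{UAY})+K_j-R_j-\delta]} .
\]
We take the smaller bound and sum over the polynomially many types that satisfy (a), and (b), (c) to within $2\delta$. The objective is lower semicontinuous, and the constraints are closed where it is finite. Letting $n\to\infty$ and then $\delta\to0$ proves Theorem~\ref{th:ach}.

\subsection{Performance Comparison}

Let $B(a,a')=\sum_y\sqrt{W(y|a)W(y|a')}$ and $b(\Delta)=|\FF|^{-2}\sum_aB(a,a+\Delta)$. Let $\mathcal D_1=\FF\times\{0\}$, $\mathcal D_2=\{0\}\times\FF$ and $\mathcal D_3=\FF^2$.

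\begin{proposition}\label{prop:comp}
The exponent $\ES$ is at least $\EL$, the expurgated bound of~\cite{NAP}, and both terms of \eqref{eq:hke} for every transformation. Moreover, for all $\FF,f_1,f_2$,
\begin{equation}\label{eq:closed}
\ES\ge\min_j\ \sup_{\rho\ge1}\Big[-\rho\log\frac1{|\mathcal D_j|}\sum_{\Delta\in\mathcal D_j}b(\Delta)^{1/\rho}-\rho R_j\Big].
\end{equation}
\end{proposition}
\begin{IEEEproof}
Embed the input alphabets in a field. The bound of~\cite{NAP} is then \eqref{eq:str} with (c) omitted, and with (b) imposed only on sets that involve both users. For $\alpha=-H(A|UY)$, condition (a) gives $K_j\ge I_j(V_{UAY})$. Hence $\ES\ge\min_jE_j(R_j,P)$ for all $\FF,f_1,f_2,P$, and in particular $\ES\ge\EL$.

Now take $U$ constant and $P$ uniform. Then $D(V)\ge D(V_N\|P_N)$ and $I_j(V)\ge\log m-H(V_N)$, which gives the first term of \eqref{eq:hke}.

For the log-likelihood metric, let $\Delta=A'-A$, and let $D_\Delta$ be its divergence from the uniform law on $\mathcal D_j$. We have $D_\Delta\le R_j$, by (c) if $j=3$ and by (b) for $S=\{j,j'\}$ otherwise. By (a), the mean divergence of $V_{Y|AA'}$ from $W(\cdot|A)$ is at least that from $W(\cdot|A')$. It is therefore at least the average of the two, and so at least $-\EE\log B(A,A')$. Consequently
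\[
D(V_{UAY})+K_j\ge J(S_j)-\EE\log B(A,A')\ge D_\Delta-\EE\log b(\Delta),
\]
where the last step is the log-sum inequality given $\Delta$. For $\rho\ge1$ we have $D_\Delta-R_j\ge\rho(D_\Delta-R_j)$. Minimizing over the law of $\Delta$ gives \eqref{eq:closed}.

Finally, the map $(a,y)\mapsto g(y)-k_1a_1-k_2a_2$ cannot decrease a Bhattacharyya coefficient, so $b(\Delta)\le B_N(k_1\Delta_1+k_2\Delta_2)$. Thus \eqref{eq:closed} dominates the second term of \eqref{eq:hke}.
\end{IEEEproof}

\section{The Exact Exponent Near Capacity}\label{sec:conv}

\begin{theorem}\label{th:conv}
Suppose that $W>0$ and that the $|\cX_1||\cX_2|$ rows $W(\cdot|x)$ are linearly independent. For every $\sigma>0$ there is $E_0=E_0(W,\sigma)>0$ such that, if $\sigma\le R_i\le I_i^*-\sigma$ for $i=1,2$ and $\EL(R_1,R_2)<E_0$, then
\[
\EM(R_1,R_2)=\ES(R_1,R_2)=\EL(R_1,R_2).
\]
\end{theorem}

\emph{Remarks:}
\begin{itemize}
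\item If $|\cY|\ge|\cX_1||\cX_2|$, almost every channel satisfies the hypotheses. The optimal input need not be unique.
\item The theorem covers a neighborhood of every boundary point of the capacity region with $0<R_i<I_i^*$, since $\EL$ is continuous and vanishes there. The condition $R_1<I_1^*$ follows from $R_2>0$ whenever a unique letter $x_2$ maximizes the capacity of user~1, and symmetrically.
\end{itemize}

The Liu--Hughes exponent assigns probability $e^{-nI(X_1;X_2|U)}$ to the event that the two codewords look correlated. A given code may have fewer such pairs. For example, over $\{\pm1\}$, words of the forms $(v,v)$ and $(v',-v')$ are always orthogonal. We show that this shortfall is controlled by a measure $T$ of the memory in the codebooks, and that the same memory costs rate. Near capacity the cost exceeds the gain. Section~\ref{sub:reg} defines $T$, Section~\ref{sub:couple} builds the correlated pairs, Section~\ref{sub:err} bounds the error probability, and Section~\ref{sub:end} completes the proof.

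\subsection{Regular Codebooks}\label{sub:reg}

Let $\Phi_i(s|x)=\lambda1_{\{s=x\}}+(1-\lambda)/|\cX_i|$ be a noisy channel on $\cX_i$. It is invertible: every function $\phi$ has an unbiased estimator $\hat\phi$, meaning $\sum_s\Phi_i(s|x)\hat\phi(s)=\phi(x)$. Let $\Psi_i$ be the channel whose output $Z=(S,S')$ consists of two independent outputs of $\Phi_i$.

We use the rank hypothesis only through the following fact. There is $\beta>0$ such that, if a channel $V(y|x)$ is entrywise within $\beta$ of $W$, and a channel $\Theta(z_1,z_2|x)$ is within $\beta$ of the uniform one, then
\begin{equation}\label{eq:degrade}
\Theta=V\Gamma\quad\text{for some channel }\Gamma(z_1,z_2|y).
\end{equation}
Indeed, $V$ has a bounded right inverse $V^+$. With $\mathbf u$ the uniform row vector, take $\Gamma=\mathbf{1u}+V^+(\Theta-\mathbf{1u})$. Fix $\lambda\in(0,1)$ so that $\Psi_1\otimes\Psi_2$ is within $\beta/2$ of uniform.

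Given a codebook, let $X^n$ be the codeword of a uniform message and let $Z^n$ be its output through $\Psi_i$. Let $p_t$, $q_t$ and $\nu$ be the laws of $X_t$, $Z_t$ and $Z^n$, and put
\[
q=\textstyle\prod_tq_t,\qquad T=D(\nu\|q).
\]
Call the codebook \emph{regular} if, for all functions $w_t$ with $|w_t|\le1$,
\begin{align}
\EE\Big|\sum_t\big(w_t(X_t,Z_t)-\EE w_t(X_t,Z_t)\big)\Big|&\le Cn^{3/4},\label{eq:reg1}\\
\EE\Big|\log\frac{\nu(Z^n)}{q(Z^n)}-T\Big|&\le Cn^{3/4}.\label{eq:reg2}
\end{align}
The next lemma is a variant of wringing~\cite{Ahl}. As in~\cite{YT}, it acts on each user separately, so the messages stay independent.

\begin{lemma}\label{lem:reg}
Every codebook has a regular subcodebook with at least a fraction $e^{-C\sqrt n}$ of its messages.
\end{lemma}
\begin{IEEEproof}
Choose a nonempty message set $\mathcal M$ that minimizes $H(Z^n)-\sum_t\|p_t\|_2^2-\sqrt n\log|\mathcal M|$. The first two terms are $O(n)$, which gives the size. Let $\cA\subseteq\mathcal M$ have relative size $\theta$, and mark conditioning on it by a superscript. By minimality,
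\begin{equation}\label{eq:min}
H(Z^n)-H^{\cA}(Z^n)+\sum_t\big(\|p_t^{\cA}\|_2^2-\|p_t\|_2^2\big)\le\sqrt n\log(1/\theta).
\end{equation}
Averaging \eqref{eq:min} over $\cA$ and its complement gives $\theta\sum_t\|p_t^{\cA}-p_t\|_2^2\le\sqrt n$. Hence $\theta\sum_t\|p_t^{\cA}-p_t\|_2\le n^{3/4}$. If the $w_t$ depend on $X_t$ only, let $\cA$ be the set where the centered sum is positive; this gives \eqref{eq:reg1}. The noise in $Z^n$ adds $O(\sqrt n)$.

Next let $\xi$ be the conditional mean of $-\log\nu(Z^n)$ given the message, and let $\cA=\{\xi<H(Z^n)\}$. Since $\EE[\xi|\cA]\ge H^{\cA}(Z^n)$, \eqref{eq:min} gives
\[
\EE|\xi-H(Z^n)|\le2\theta\big(H(Z^n)-H^{\cA}(Z^n)\big)\le Cn^{3/4}.
\]
As $\Psi_i>0$, changing one coordinate changes $\log\nu$ by at most $C$, so its variance given the message is $O(n)$. Applying \eqref{eq:reg1} to $\log q_t$ completes the proof of \eqref{eq:reg2}.
\end{IEEEproof}

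\subsection{Coupling the Codebooks}\label{sub:couple}

Let both codebooks be regular, with quantities $p_{it},q_{it},\nu_i,q_i,T_i$. From now on $T=T_1+T_2$ and $T_3=\max(T_1,T_2)$. For each $t$, let $V_t(x_1,x_2,y)$ have marginals $p_{1t},p_{2t}$ and satisfy
\begin{equation}\label{eq:kappa}
|V_t-p_{1t}p_{2t}W|\le\kappa\,p_{1t}p_{2t}W ,
\end{equation}
where $\kappa>0$ is small. Write $V_t(x)=p_{1t}(x_1)p_{2t}(x_2)(1+h_t(x))$. Off the support, set $h_t=0$ and $V_t(y|x)=W(y|x)$. Let $\hat h_t(s_1,s_2)$ be the unbiased estimator of $h_t$ under $\Phi_1\otimes\Phi_2$, so that $|\hat h_t|\le C\kappa$.

Let $\bar\mu_{it}$ be the law of $S_{it}$, let $\mu_{it}$ be its conditional law given $S_i^{t-1}$, and let $\delta_{it}=\mu_{it}-\bar\mu_{it}$. Both laws are bounded below by $1/C$. The matrix
\[
k_t(s_1,s_2)=\bar\mu_{1t}(s_1)\bar\mu_{2t}(s_2)\hat h_t(s_1,s_2)
\]
has zero row and column sums, because $h_t$ is centered in each argument. Define a probability measure $\PP$ in three steps.
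\begin{enumerate}
\item For $t=1,\dots,n$, draw $(S_{1t},S_{2t})$ given the past from $\mu_{1t}\otimes\mu_{2t}+k_t$.
\item Independently for $i=1,2$, draw the message $m_i$ and the sequence $S_i'^{\,n}$ from their original conditional law given $S_i^n$.
\item Draw $Y^n$ from $\prod_tV_t(\cdot|X_t)$, where $X_t=(X_{1t},X_{2t})$ are the codeword symbols.
\end{enumerate}
Under $\PP$ each pair $(m_i,Z_i^n)$ keeps its original law.

Call a random variable \emph{negligible} if its absolute value is at most $C(\kappa^{1/4}T+n^{9/10})$ outside an event of probability $C(\kappa^{1/8}+n^{-1/20})$. Write $\approx$ for equality up to a negligible term. Martingales with $n$ bounded increments are negligible. So is any variable whose mean absolute value is at most $C(\kappa T+n^{3/4})$.

A \emph{deviation} of user $i$ is a sequence $\Delta=(\Delta_t)$ of real functions of $Z_i^n$ such that
\[
|\Delta_t|\le C,\qquad\EE\|\Delta\|_2^2\le CT,\qquad
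\EE|\langle w,\Delta\rangle|\le Cn^{3/4}\quad\text{for all fixed }w\in[-1,1]^n.
\]
For each $s$, the sequence $(\delta_{it}(s))_t$ is a deviation. For bounded $\phi_t$, so is
\begin{equation}\label{eq:e}
\varepsilon_{it}=\EE[\hat\phi_t(S'_{it})\,|\,S_i^n,S_i'^{\,t-1}]-\EE[\hat\phi_t(S'_{it})\,|\,S_{it}].
\end{equation}
In both cases the second condition follows from Pinsker's inequality and the identity
\[
T_i=\sum_tI(S_{it};S_i^{t-1})+\sum_tI(S'_{it};S_i^nS_i'^{\,t-1}|S_{it}).
\]
The third holds because $\langle w,\Delta\rangle$ differs by a martingale from a sum of the form \eqref{eq:reg1}.

The next proof uses the tensorization of maximal correlation~\cite{Wit}, in an adaptive form related to~\cite{BG}.

\begin{lemma}\label{lem:dev}
If $\Delta$ and $\Delta'$ are deviations of users 1 and 2, then $\langle\Delta,\Delta'\rangle\approx0$.
\end{lemma}
\begin{IEEEproof}
We first show that for vector-valued $F(Z_1^n)$ and $G(Z_2^n)$,
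\begin{equation}\label{eq:corr}
|\EE\langle F,G\rangle-\langle\EE F,\EE G\rangle|\le C\kappa\big(\EE\|F\|_2^2\;\EE\|G\|_2^2\big)^{1/2}.
\end{equation}
By step 2 we may replace $F,G$ by their conditional means given $S_1^n,S_2^n$ respectively. Let $dF_t,dG_t$ be their martingale increments. By step 1 these are also martingale increments for the joint past, so the left side is $|\sum_t\EE\langle dF_t,dG_t\rangle|$. Given the past, only $k_t$ contributes to the $t$th term, and $|k_t|\le C\kappa\,\mu_{1t}\otimes\mu_{2t}$. The Cauchy--Schwarz inequality gives \eqref{eq:corr}.

Replace each of $\Delta,\Delta'$ by zero when its squared norm exceeds $\kappa^{-1/8}T$. This changes them with probability at most $C\kappa^{1/8}$. If the users were independent, the first and third conditions on a deviation would bound $\EE\langle\Delta,\Delta'\rangle^2$ by $Cn^{7/4}$, and truncation can only decrease this. Thus \eqref{eq:corr}, applied to $\Delta\otimes\Delta$ and $\Delta'\otimes\Delta'$, gives
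\[
\EE\langle\Delta,\Delta'\rangle^2\le Cn^{7/4}+C\kappa^{3/4}T^2.
\]
Chebyshev's inequality completes the proof.
\end{IEEEproof}

Under $\PP$, the joint type is therefore the intended one, with an error that is small relative to $T$.

\begin{lemma}\label{lem:type}
If $|g_t|\le C$, then $\sum_tg_t(X_t,Y_t)\approx\sum_t\EE_{V_t}g_t$.
\end{lemma}
\begin{IEEEproof}
Averaging over $Y_t$ changes the sum by a martingale, and functions of one user are covered by \eqref{eq:reg1}. It remains to treat $g_t=\phi_t(x_1)\psi_t(x_2)$ with $\phi_t,\psi_t$ centered. Put $F_t(s)=\EE[\phi_t(X_{1t})|S_{1t}=s]$ and $G_t(s)=\EE[\psi_t(X_{2t})|S_{2t}=s]$. Define $\varepsilon_{1t},\varepsilon_{2t}$ by \eqref{eq:e} from $\phi_t,\psi_t$. The sequences $d_{1t}=\sum_s\delta_{1t}(s)F_t(s)$ and $d_{2t}=\sum_s\delta_{2t}(s)G_t(s)$ are also deviations. We have
\begin{equation}\label{eq:expand}
\sum_t\phi_t(X_{1t})\psi_t(X_{2t})\approx\sum_t\hat\phi_t(S'_{1t})\hat\psi_t(S'_{2t})
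\approx\sum_t\big(F_t(S_{1t})+\varepsilon_{1t}\big)\big(G_t(S_{2t})+\varepsilon_{2t}\big).
\end{equation}
The first step holds because the $S'_{it}$ are independent outputs of $\Phi_i$ given the messages. In the second we take conditional means given $S_1^n,S_2^n,S_1'^{\,t-1},S_2'^{\,t-1}$.

Given $S_1^{t-1},S_2^{t-1}$, the mean of $F_t(S_{1t})G_t(S_{2t})$ is $d_{1t}d_{2t}+\sum k_tF_tG_t$. By unbiasedness of $\hat h_t$, the last sum equals $\EE_{p_{1t}p_{2t}}[h_t\phi_t\psi_t]=\EE_{V_t}g_t$.

For the cross terms, step 1 shows that the law of $S_{1t}$, given $S_1^{t-1}$ and all of $Z_2^n$, is $\mu_{1t}+k_t(\cdot,S_{2t})/\mu_{2t}(S_{2t})$. The corresponding mean of $F_t(S_{1t})$ is
\[
d_{1t}+f_t(S_{2t})+O(\kappa\|\delta_{2t}\|_2),\qquad
f_t(s_2)=\sum_sF_t(s)k_t(s,s_2)/\bar\mu_{2t}(s_2).
\]
After multiplication by $\varepsilon_{2t}$ and summation, the remainder has mean absolute value at most $C\kappa T$. Also,
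\[
\sum_tf_t(S_{2t})\varepsilon_{2t}\approx\sum_tf_t(S_{2t})\big(\hat\psi_t(S'_{2t})-G_t(S_{2t})\big)\approx0
\]
by \eqref{eq:reg1}, as the summands have mean zero. Hence $\sum F_t(S_{1t})\varepsilon_{2t}\approx\sum d_{1t}\varepsilon_{2t}$, and symmetrically $\sum\varepsilon_{1t}G_t(S_{2t})\approx\sum\varepsilon_{1t}d_{2t}$. Up to negligible terms, \eqref{eq:expand} thus equals $\sum_t\EE_{V_t}g_t+\langle d_1+\varepsilon_1,d_2+\varepsilon_2\rangle$. Lemma~\ref{lem:dev} removes the inner product.
\end{IEEEproof}

We next bound the cost of the coupling. Let $L=M_1M_2\,\PP(m_1,m_2)$.

\begin{lemma}\label{lem:cost}
There is a variable $\Lambda$ with $\Lambda/\kappa\approx0$ such that, with probability at least $1-e^{-\sqrt n}$,
\[
\log L\le\sum_t\log(1+h_t(X_t))+\Lambda+\sqrt n .
\]
\end{lemma}
\begin{IEEEproof}
Write $\mu_t=\mu_{1t}\otimes\mu_{2t}$ and $S_t=(S_{1t},S_{2t})$. Given the messages, the density of $S^n$ relative to the memoryless channel $\Phi_1\otimes\Phi_2$ is $L^{-1}\prod_t(1+k_t/\mu_t)(S_t)$. The function $\prod_t(1+\hat h_t(S_t))/(1+h_t(X_t))$ is another probability density. By Markov's inequality it exceeds $e^{\sqrt n}$ times the first with probability at most $e^{-\sqrt n}$. This gives the bound, with
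\[
\Lambda=\sum_t\big[\log(1+k_t/\mu_t)-\log(1+\hat h_t)\big](S_t).
\]
Each summand is $O(\kappa)$, and its mean given $S^{t-1}$ is
\[
\sum_s(\mu_t+k_t)\log(1+k_t/\mu_t)-\sum_s(\mu_t+k_t)\log(1+\hat h_t).
\]
This vanishes at $\delta_{1t}=\delta_{2t}=0$. As a function of $(\delta_{1t},\delta_{2t})$, the first sum has first and second derivatives $O(\kappa^2)$. The second is affine in each of them, with coefficients $O(\kappa)$. So the conditional mean, divided by $\kappa$, consists of linear terms, a bilinear term, and a remainder $O(\kappa(\|\delta_{1t}\|_2^2+\|\delta_{2t}\|_2^2))$. The coefficients are bounded and deterministic. Summed over $t$, the bilinear term is negligible by Lemma~\ref{lem:dev}, and the others by the definition of a deviation.
\end{IEEEproof}

\subsection{Error Probability Analysis}\label{sub:err}

Fix $j$, and let $Q_t$ be $V_t(y|x_2)$, $V_t(y|x_1)$ or $V_t(y)$ for $j=1,2,3$. Under the measure $\QQ$, the messages are independent and uniform and $Y^n$ is drawn from $\prod_tQ_t$. The following lemma expresses the rate lost to memory.

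\begin{lemma}\label{lem:pen}
There is a randomized test on $Y^n$ whose acceptance event $\Omega$ satisfies
\[
\PP(\Omega)\ge1-Cn^{-3/20},\qquad\QQ(\Omega)\le\exp(-T_j+C\kappa T+3n^{9/10}).
\]
\end{lemma}
\begin{IEEEproof}
Let $\cA_i=\{z^n:|\log(\nu_i/q_i)(z^n)-T_i|\le n^{9/10}\}$, so that $q_i(\cA_i)\le\exp(-T_i+n^{9/10})$. We choose channels $\Theta_t(z_1,z_2|x)$ with marginals $\Psi_1,\Psi_2$ and within $C\kappa$ of their product. By \eqref{eq:degrade}, $\Theta_t=V_t(\cdot|\cdot)\Gamma_t$. Pass each $Y_t$ through $\Gamma_t$, call the result $(\tilde Z_{1t},\tilde Z_{2t})$, and accept if $\tilde Z_i^n\in\cA_i$ for both $i$. Under $\PP$, $\tilde Z_i^n$ has law $\nu_i$, so \eqref{eq:reg2} gives the first bound.

For $j=3$ take $\Theta_t=\Psi_1\otimes\Psi_2$. Under $\QQ$, $\tilde Z_i^n$ has law $q_i$, and the second bound follows.

The cases $j=1,2$ are symmetric, so let $j=1$. Put $r_t(z_1|x_2)=\sum_{x_1}p_{1t}(x_1)(1+h_t(x))\Psi_1(z_1|x_1)$. Define $\tilde r_t(z_1|z_2)$ by the same formula, with $h_t(x_1,\cdot)$ replaced by its unbiased estimator at the first component of $z_2$. Both are channels, and $\sum_{z_2}\Psi_2(z_2|x_2)\tilde r_t(z_1|z_2)=r_t(z_1|x_2)$. Therefore
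\[
\Theta_t(z_1,z_2|x)=\Psi_2(z_2|x_2)\big[\Psi_1(z_1|x_1)+\tilde r_t(z_1|z_2)-r_t(z_1|x_2)\big]
\]
has the required properties. Under $\QQ$, $\tilde Z_2^n$ has law $\nu_2$, and $\tilde Z_1^n$ is its output through $\prod_t\tilde r_t$. With $\pi_t=q_{2t}\tilde r_t$ and $\pi=\prod_t\pi_t$, it follows that
\[
\QQ(\Omega)\le\exp(T_2+n^{9/10})\,\pi(\cA_1\times\cA_2).
\]
The law $\pi_t$ has marginals $q_{1t},q_{2t}$, and its density relative to their product is within $\zeta=C\kappa\le1$ of one.

We finish by hypercontractivity, in the manner of~\cite{AG}. The inequality of Ricard and Xu~\cite{RX} states that $\|f\|_{1+\zeta}^2\ge(\EE f)^2+\zeta\|f-\EE f\|_{1+\zeta}^2$ for $0<\zeta\le1$. With the Cauchy--Schwarz inequality, it gives
\[
\EE_{\pi_t}[f(z_1)g(z_2)]\le\EE f\,\EE g+\zeta\|f-\EE f\|_1\|g-\EE g\|_1\le\|f\|_{1+\zeta}\|g\|_{1+\zeta}
\]
for $f,g\ge0$. Applied one coordinate at a time, this yields $\pi(\cA_1\times\cA_2)\le(q_1(\cA_1)q_2(\cA_2))^{1/(1+\zeta)}$, and the second bound follows.
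\end{IEEEproof}

\begin{proposition}\label{prop:sp}
There are $C,\kappa_0,n_0$, depending only on $W$, with the following property. Let a code with regular codebooks have length $n\ge n_0$ and error probability $\epsilon$. Let the $V_t$ be as in \eqref{eq:kappa} with $\kappa\le\kappa_0$. If, for some $j$,
\[
\sum_tI_j(V_t)\le\log M_j+T_j-C(\kappa^{1/4}T+n^{9/10}),
\]
then $-\log\epsilon\le\sum_tD(V_t)+C(\kappa^{5/4}T+n^{9/10})$.
\end{proposition}
\begin{IEEEproof}
On the messages, the output and the test, $d\PP/d\QQ=L\prod_tV_t(Y_t|X_t)/Q_t$. By Lemmas~\ref{lem:type} and~\ref{lem:cost}, its logarithm is at most $\sum_tI_j(V_t)$ plus a negligible term. Under $\QQ$, the message or messages indexed by $j$ are independent of the output and the test. Thus $\QQ(\Omega,\text{ correct decoding})\le\QQ(\Omega)/M_j$. By Lemma~\ref{lem:pen} and a change of measure, $\PP(\text{correct decoding})\le1/4$ for suitable constants.

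The logarithm of the density of $\PP$ relative to the true law of $(m_1,m_2,Y^n)$ is, by Lemma~\ref{lem:cost}, at most
\[
\sum_t\log\frac{V_t}{p_{1t}p_{2t}W}(X_t,Y_t)+\Lambda+\sqrt n
\]
with probability at least $1-e^{-\sqrt n}$. The summands are $O(\kappa)$, so Lemma~\ref{lem:type} applies after division by $\kappa$. Hence, with $\PP$-probability at least $3/4$, the log-density is at most $\sum_tD(V_t)+C(\kappa^{5/4}T+n^{9/10})$. This bound and a decoding error occur together with $\PP$-probability at least $1/2$. A second change of measure completes the proof.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{th:conv}}\label{sub:end}

We use a small $\bar\rho>0$ that depends only on $W$ and $\sigma$, and set $E_0=\bar\rho^2\sigma/(2C)$ with the constant of Lemma~\ref{lem:tilt}. Let $0<E<\min(\EM,E_0)$. By Theorem~\ref{th:ach} and Proposition~\ref{prop:comp}, it suffices to prove $\EL(R_1,R_2)\ge E$. Fix $\omega\in(0,\sigma/4)$, and put $R_i'=R_i-\omega$ for $i=1,2$ and $R_3'=R_1'+R_2'$.

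By Lemma~\ref{lem:reg}, for some $E'>E$ there are arbitrarily long codes with regular codebooks, $\epsilon\le e^{-nE'}$ and $\log M_i\ge nR_i-C\sqrt n$. Take one of them. Let $P$ have $U$ uniform on $\{1,\dots,n\}$ and $P_{X_i|U=t}=p_{it}$. Put $\tau_j=T_j/n$ and $\tau=T/n\le C$.

Fix $j$. Let $\bar D(\rho)$ and $\bar I(\rho)$ be the averages over $t$ of $D$ and $I_j$ at the minimizers of Lemma~\ref{lem:tilt}, so that $e_j(\rho,P)=\bar D(\rho)+\rho\bar I(\rho)$. Apply Proposition~\ref{prop:sp} with $\kappa=C\rho$. For a constant $C_*$, large $n$ and $0<\rho\le\bar\rho$, we get
\begin{equation}\label{eq:impl}
\bar D(\rho)+C_*\rho^{5/4}\tau\le E\quad\Longrightarrow\quad
\bar I(\rho)\ge R_j'+\tau_j-C_*\rho^{1/4}\tau .
\end{equation}
The premise fails at $\bar\rho$. Otherwise $\bar I(\bar\rho)\ge\sigma/2$, and Lemma~\ref{lem:tilt} gives $\bar D(\bar\rho)\ge E_0>E$. Since $\bar D$ is continuous and $\bar D(0)=0$, the premise holds with equality at some $\rho_j\in(0,\bar\rho)$. As $\bar D(\rho)\le C\rho^2$, this implies $E/\rho_j\le C\bar\rho^{1/4}$.

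For any input distribution $P'$ define
\[
\mathcal G_j(P')=\frac{e_j(\rho_j,P')-E}{\rho_j}-R_j' .
\]
By \eqref{eq:dual}, $\mathcal G_j(P')\ge0$ implies $E_j(R_j',P')\ge E$. By \eqref{eq:impl}, $\mathcal G_j(P)\ge\tau_j-\eta\tau$, where $\eta=2C_*\bar\rho^{1/4}$. Assume by symmetry that $\tau_1\ge\tau_2$. Then
\[
\mathcal G_1(P),\ \mathcal G_3(P)\ge(\tfrac12-\eta)\tau,\qquad\mathcal G_2(P)\ge-\eta\tau .
\]
We repair the last inequality by time sharing. Let $P^\circ$ be a product input attaining $I_2^*$. As $\rho\to0$, $e_2(\rho,P^\circ)/\rho\to I_2^*\ge R_2+\sigma$. So for small $\bar\rho$ we have $\mathcal G_2(P^\circ)\ge\sigma/2$, and $\mathcal G_j(P^\circ)\ge-C$ for every $j$. Let $P'$ use $P^\circ$ for a fraction $\theta=2\eta\tau/\sigma\le1/2$ of the time, and $P$ otherwise. By linearity, $\mathcal G_2(P')\ge0$, while for $j=1,3$ and small $\bar\rho$,
\[
\mathcal G_j(P')\ge\big[\tfrac12(\tfrac12-\eta)-2C\eta/\sigma\big]\tau\ge0 .
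\]
Thus $\EL(R_1',R_2')\ge E$. Letting $\omega\to0$ proves Theorem~\ref{th:conv}.

\section{Binary Case}\label{sec:bin}

\subsection{Example: Almost Additive Channel at Low Rates}

The example of~\cite{HKE} is $Y=X_1\oplus X_2\oplus Z$, where $\Pr(Z=1|X_1,X_2)$ equals $q$ if $X_1=X_2$ and $q'$ otherwise. Assume $0<q<q'<1/2$. Put $B_0=\sqrt{q(1-q')}+\sqrt{q'(1-q)}$ and $d=-\log B_0$.

\begin{proposition}
As $R\to0$, $\ES(R,R)\ge d(\frac12-\sqrt R)$. In contrast, $\EL$, the bound of~\cite{NAP}, and \eqref{eq:hke} optimized over all transformations are at most $d(\frac12-\sqrt{3R/2})+O(R)$.
\end{proposition}
\begin{IEEEproof}
In \eqref{eq:closed} take the binary field, identity maps and $\rho=d/(4\sqrt R)$. The first claim follows from $-\rho\log\frac{1+e^{-d/\rho}}2\ge\frac d2-\frac{d^2}{8\rho}$.

For $\EL$ and~\cite{NAP} it suffices to bound \eqref{eq:str} for binary inputs with (c) omitted. Write the inputs as $\pm1$, with conditional means $\mu_i(U)$, and let $\mu_{i'}=\mu_i$. We use laws that are symmetric in $A,A'$, with $V(y|u,a,a')\propto\sqrt{W(y|a)W(y|a')}$. These satisfy the metric condition for every $\alpha$. Their objective is at most $J(S_j)$ plus $d$ times the probability that $A$ and $A'$ have different parity.

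Conditionally independent inputs give $d(1-\EE\mu_j^2)/2$ for $j=1,2$. So we may assume $\EE\mu_i^2\le3\sqrt R$ for both users. For $j=3$, multiply the conditionally independent law by $1+\varepsilon\Xi$, where $\Xi=\prod_{s\in S_3}(A_s-\mu_s)$. Before this change, $1-12\sqrt R\le\EE\Xi^2\le1$. Any three inputs remain conditionally independent, and $J(S_3)\le\varepsilon^2/2+O(\varepsilon^3)$. Hence (b) holds for some $\varepsilon=\sqrt{6R}-O(R)$. The parities differ with probability at most $(1-\varepsilon\EE\Xi^2)/2$, which gives the stated bound.

Both terms of \eqref{eq:hke} are at most $-m^{-1}\sum_z\log B_N(z)$. We show that this stays below $d/2$ by a fixed amount. Let $m=2$ and $\bar q=(q+q')/2$. Then $B_N(1)=1$ if one of the maps is constant, and otherwise $B_N(1)=2\sqrt{\bar q(1-\bar q)}>B_0$.

For odd $m$, let $\omega(z)=\Pr(f_1(A_1)\ne f_1(A_1+z))$. Its average $\bar\omega$ is at most $1/2$. With $c=(1-B_0)^2/2$, strong convexity gives
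\[
-\log B_N(k_1z)\le-\log b(z,0)=-\log(1-\omega(1-B_0))\le d\omega-c\,\omega(1-\omega).
\]
Also $\omega(2z)\le2\min(\omega(z),1-\omega(z))\le4\omega(z)(1-\omega(z))$, and doubling permutes $\mathbb Z_m$. The average of the right side of the display is therefore at most $(d-c/4)\bar\omega\le d/2-c/8$.
\end{IEEEproof}

\subsection{Example: Noisy Adder Channel Near Capacity}

Let $x_i\in\{\pm1\}$, $y\in\{-1,0,1\}$ and $W(y|x)=\theta+(1-3\theta)1_{\{y=(x_1+x_2)/2\}}$. This channel is positive, but two of its rows coincide.

\begin{theorem}\label{th:adder}
For every sufficiently small $\theta>0$, the point $(I_3^*/2,I_3^*/2)$ lies on the boundary of the capacity region, $I_3^*/2<I_1^*=I_2^*$, and $\EM(R,R)>\EL(R,R)$ for all $R<I_3^*/2$ sufficiently close to $I_3^*/2$.
\end{theorem}
\begin{IEEEproof}
Describe a product input $p$ by its means $\mu_1,\mu_2$. Let $p^0$ be the uniform input and $Q^0$ its output law. For $\theta=0$,
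\[
I_3(p)=\tfrac12(3+\mu_1\mu_2)\log2-D(P_Y\|Q^0),\qquad D(P_Y\|Q^0)\ge(\mu_1+\mu_2)^2/4,
\]
where the inequality follows from $\EE_{Q^0}e^{sY}\le e^{s^2/4}$. So $p^0$ is the unique maximizer of $I_3$, and the Hessian there is negative definite. Also $I_1(p^0)=I_2(p^0)>I_3^*/2$, and $D(W(\cdot|x)\|Q^0)$ is larger for $x_1=x_2$ than for $x_1\ne x_2$. All these properties persist for small $\theta$, which gives the first two claims.

By \eqref{eq:dual}, $\EL(R,R)\le F(R)\triangleq\max_{\rho,p}[e_3(\rho,p)-2\rho R]$. Since $e_3(\rho,p)\le\rho I_3(p)$, with equality to first order in $\rho$, we have $0<F(R)\le I_3^*-2R$. Let $(\rho,p)$ be a maximizer and let $R\uparrow I_3^*/2$. Then $I_3(p)>2R$, so $p\to p^0$. The derivative of $e_3$ in $\rho$ is $I_3(V_\rho)$, which must be at least $2R$. Hence $F(R)\ge D(V_\rho)\ge2R\rho^2/C$, and $\rho\to0$.

By the implicit function theorem, $e_3(\rho,p)/\rho$ extends smoothly to a neighborhood of $(0,p^0)$, with value $I_3(p)$ at $\rho=0$. It is thus strictly concave in $p$ there. It is also even in $(\mu_1,\mu_2)$, so $p=p^0$ for $R$ close to $I_3^*/2$.

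By uniqueness, $V=V_\rho$ is invariant under exchanging the users and under changing all signs. So $a+b$ is constant in \eqref{eq:kkt}, and $V=p^0W^\gamma Q^{1-\gamma}e^{\gamma e_3(\rho,p^0)}$. In particular $V(x)$ is proportional to $1-\rho D(W(\cdot|x)\|Q^0)+O(\rho^2)$, whence $\EE_V[X_1X_2]\ne0$.

We now give the users opposite correlations over two channel uses, as in~\cite{YT}. Let $P'$ have density $f=(1+\varepsilon x_{11}x_{12})(1-\varepsilon x_{21}x_{22})$ relative to the uniform input of $W^2$. Under $V\otimes V$, symmetry of the users cancels the terms linear in $\varepsilon$:
\[
g\triangleq\EE[f|Y_1,Y_2]=1-\varepsilon^2\chi(Y_1)\chi(Y_2),\qquad\chi(y)=\EE_V[X_1X_2|Y=y].
\]
Let $V'$ be admissible for $P'$, with output law $Q'$. The log-sum and H\"older inequalities give
\begin{align*}
D(V')+\rho I_3(V')&\ge-(1+\rho)\log\sum P'(W^2)^\gamma Q'^{\,1-\gamma}\\
&\ge2e_3(\rho,p^0)-\log\EE_{Q\otimes Q}\,g^{1+\rho}\\
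&=2e_3(\rho,p^0)+(1+\rho)\varepsilon^2(\EE_V[X_1X_2])^2+O(\varepsilon^4).
\end{align*}
So for small $\varepsilon$ the channel $W^2$ has $E_3(4R,P')>2F(R)$. The exponents $E_1(2R,P')$ and $E_2(2R,P')$ stay bounded away from zero as $\varepsilon\to0$ and $R\uparrow I_3^*/2$, because $I_1(p^0)>I_3^*/2$. Since $F(R)\to0$, they also exceed $2F(R)$. Coding for $W^2$ therefore gives $\EM(R,R)>F(R)$.
\end{IEEEproof}

\emph{Remark:} Append to the output a conditionally independent sign of mean $\eta x_1$. The rows become linearly independent, $\EM$ does not decrease, and $\EL$ increases by at most $O(\eta)$. At a fixed rate the gap thus survives for small $\eta$, so the threshold $E_0$ in Theorem~\ref{th:conv} must depend on the channel.

\section{Discussion and Conclusion}\label{sec:disc}

Linear codes provide joint expurgation over every discrete MAC, with no transformation loss. Near capacity, the Liu--Hughes exponent is the true one for positive channels with linearly independent rows, while for other channels memory in the codebooks can improve on it.

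Several cases remain open. We have not determined the exponent far from the boundary, nor its value for the adder channel, and we have not treated the Gaussian MAC. We also do not know whether Theorem~\ref{th:conv} holds for almost every channel with $|\cY|\ge|\cX_1|+|\cX_2|-1$, which is the range of the second-order result in~\cite{YT}.

\end{document}
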